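\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{definition}\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}\newtheorem*{terminology}{Terminology}
\newtheorem*{subject}{2020 Mathematics Subject Classification}
\newtheorem*{keywords}{Keywords}

\title{Pencils on real curves by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that real coverings of the projective line exist
with prescribed degree, topological type and topological degrees, as
stated in the main theorem of Coppens and Huisman. Each covering is
obtained in one step, by doubling a complex meromorphic function with
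prescribed pole orders. The same construction realizes every positive
covering number up to the number of real components, in every even
degree at least 4.
\end{abstract}

\begin{subject}
14H51; 14P25; 30F50
\end{subject}

\begin{keywords}
real curve, linear pencil, topological degree, double, covering number
\end{keywords}

\section*{Introduction}

In this paper we construct coverings $\pi:X\to\mathbb{P}^1$ by real
curves such that each component of $X(\mathbb{R})$ winds a given number
of times around $\mathbb{P}^1(\mathbb{R})$. According to
\cite[Theorem 2]{CH}, in degree $k\geq3$ these numbers $\delta_i$ and
the topological type of $X$ are subject only to the obvious
restrictions.

The proof in \cite{CH} is an induction starting from real hyperelliptic
curves. It uses four constructions that smooth nodal coverings, and it
distinguishes seven cases, some of them subdivided. We replace all of
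this by one construction. Take a meromorphic function $f$ on a complex
curve whose pole orders are the non-zero numbers among the $\delta_i$
and $m=(k-\sum\delta_i)/2$. Remove a disc around each pole belonging to
a $\delta_i$, cut some slits near the pole belonging to $m$, and glue
the resulting surface to its mirror image. The function $f$ extends by
reflection and all invariants can be read off. No induction,
deformation or previously constructed real curve is needed.

The theorem also follows from the earlier classification of real
meromorphic functions by Natanzon \cite{N1,N2,N3}, which in addition
treats signed degrees and the connected components of the spaces of
such functions. We know that work through the account in
\cite[Section 2]{Sh}, and we have not been able to compare our argument
with the original proofs. A general gluing procedure is given by Costa,
Natanzon and Shapiro in \cite[Section 4]{CNS}. It assembles a real
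function from a combinatorial object called a park, using coverings of
discs with prescribed boundary degrees. To deduce the theorem from it,
one has to set up the theory of parks and then find a park for each set
of invariants. Our argument needs neither step.

The tools we use are classical. Doubling is due to Schottky and Klein,
and doubles in which some boundary circles are glued by a half-turn are
the standard topological models of real curves (see \cite{W,AG}).
Lemma \ref{poles} is well known, and our two kinds of slits correspond
to the two smoothings in Construction II of \cite{CH}. Our contribution
is the choice of the function and of the cuts, which makes a single
doubling sufficient in all cases.

Section 1 describes the construction and Section 2 deduces the theorem.
Section 3, which is not needed for that proof, applies the construction
to the covering number. It extends the theorem of
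\cite[Section 4]{CH} from degree 4 to all even degrees at least 4.

\begin{terminology}
A \emph{real curve} is a compact connected Riemann surface $X$ with an
antiholomorphic involution $\sigma$, and $X(\mathbb{R})$ is the fixed
locus of $\sigma$. Such pairs and their equivariant holomorphic maps
are the same as smooth projective geometrically connected curves over
$\mathbb{R}$ and their morphisms (see \cite{AG}). The \emph{topological
type} $(g,s,a)$ records the genus $g$, the number $s$ of components of
$X(\mathbb{R})$, and whether $X\setminus X(\mathbb{R})$ is connected
($a=1$) or not ($a=0$). A triple $(g,s,a)$ is \emph{admissible} if
\[
a=1,\ \ 0\leq s\leq g,\qquad\text{or}\qquad
a=0,\ \ 1\leq s\leq g+1,\ \ s\equiv g+1 \pmod 2 .
\]

On $\mathbb{P}^1$ we replace the real coordinate $x$ by
$z=(x-i)/(x+i)$. Conjugation becomes
\[
\iota(z)=1/\overline{z},
\]
and $\mathbb{P}^1(\mathbb{R})$ becomes the unit circle. A
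\emph{covering} $\pi:X\to\mathbb{P}^1$ is a non-constant meromorphic
function with $\pi\circ\sigma=\iota\circ\pi$. It maps each component of
$X(\mathbb{R})$ to the unit circle. The absolute values
$\delta_1\geq\dots\geq\delta_s$ of the degrees of these maps form its
\emph{topological degree} $\underline{\delta}$.

\emph{Cutting} a surface along a closed arc replaces the arc by a
boundary circle, made of two \emph{banks} with common end points.
Topologically this is the removal of an open disc, so it preserves
connectedness and lowers the Euler characteristic by 1. Let
$N\subset\mathbb{C}$ be an open neighborhood of a segment or circular
arc $A$ with end points $\alpha\neq\beta$. Cut two copies of $N$ along
$A$ and attach each bank of one copy to the opposite bank of the other.
This \emph{crosswise gluing} gives the Riemann surface of
$\sqrt{(w-\alpha)/(w-\beta)}$ over $N$, a double covering branched at
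$\alpha$ and $\beta$.
\end{terminology}

\section{Construction}\label{section1}

\subsection{A function with prescribed poles}

\begin{lemma}\label{poles}
Let $h\geq0$ and let $\mu_1,\dots,\mu_\ell$ be positive integers with
sum at least 2. There is a compact connected Riemann surface $Y$ of
genus $h$ with a meromorphic function $f$ having exactly $\ell$ poles,
of orders $\mu_1,\dots,\mu_\ell$.
\end{lemma}

\begin{proof}
The rational function $\sum_j(x-j)^{-\mu_j}$ has degree at least 2, so
it maps two disjoint discs of the sphere biholomorphically onto one
disc $N\subset\mathbb{C}$. Cut both discs above $h$ disjoint segments
of $N$ and glue crosswise. The new surface is connected because the cut
sphere is. The induced function has the same poles and $2h$ additional
simple ramification points, so the genus is $h$ by the Riemann--Hurwitz
formula.
\end{proof}

\subsection{The double}

Take $Y$ and $f$ as in Lemma \ref{poles}, and multiply $f$ by a small
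positive constant so that its finite critical values lie in $|z|<1/2$.
Above the disc $1/2<|z|\leq\infty$ there is then no branching except at
$\infty$. Hence the inverse image of this disc is a disjoint union of
discs $U_1,\dots,U_\ell$, one around each pole, and
\[
f=w^{\mu_j}\quad\text{on }U_j
\]
for a coordinate $w$ mapping $U_j$ onto $1/2<|w|^{\mu_j}\leq\infty$
(see \cite[Theorem 5.11]{F}).

Choose integers $r,t,c\geq0$, not all zero, with $r\leq\ell$, and with
$t=c=0$ in case $r=\ell$. Remove the open disc $|w|>1$ from each of
$U_1,\dots,U_r$. In the other discs $U_j$, cut along $t+c$ pairwise
disjoint closed arcs in total:
\begin{itemize}
\item $t$ \emph{circular slits}, contained in the circles $|w|=1$;
\item $c$ \emph{radial slits} $[\rho\zeta,\rho^{-1}\zeta]$, with
$|\zeta|=1$ and $\rho<1$ close to 1.
\end{itemize}
Each slit is invariant under $w\mapsto\iota(w)$. We obtain a compact
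connected surface $S$ of genus $h$ with $r+t+c$ boundary circles.

Define an involution $\tau$ of $\partial S$ as follows. On a radial
slit it sends the point $w$ of either bank to the point $\iota(w)$ of
the other bank. This is a half-turn of the boundary circle and has no
fixed point. On the other $r+t$ circles $\tau$ is the identity. Thus
\begin{equation}\label{match}
w(\tau p)=\iota(w(p))\quad\text{for all }p\in\partial S .
\end{equation}
Take two copies $S^+$, $S^-$ of $S$ and write $p^\pm$ for the copies of
a point $p$. Let $X$ be the closed connected surface obtained by
identifying $p^+$ with $(\tau p)^-$ for all $p\in\partial S$. Put
\[
\sigma(p^\pm)=p^\mp,\qquad \pi(p^+)=f(p),\qquad \pi(p^-)=\iota(f(p)).
\]
These maps are well defined and continuous, because $\tau$ is an
involution satisfying \eqref{match}.

\begin{proposition}\label{double}
There is a complex structure on $X$ making $(X,\sigma)$ a real curve
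and $\pi$ a covering. Moreover:
\begin{enumerate}
\item $X$ has genus $2h+r+t+c-1$;
\item $X(\mathbb{R})$ has $r+t$ components, and
$X\setminus X(\mathbb{R})$ is connected if and only if $c>0$;
\item $\deg(\pi)=\sum_{j\leq r}\mu_j+2\sum_{j>r}\mu_j$;
\item the topological degree of $\pi$ consists of $\mu_1,\dots,\mu_r$
and $t$ zeros.
\end{enumerate}
\end{proposition}

\begin{proof}
Give the interior of $S^+$ the complex structure of $Y$ and the
interior of $S^-$ the conjugate one. Near each glued circle put
$u(p^+)=w(p)$ and $u(p^-)=\iota(w(p))$. This is well defined by
\eqref{match}, and $\pi=u^{\mu_j}$.

Near the boundary of a removed disc, $u$ maps $S^+$ to the inside and
$S^-$ to the outside of the unit circle, so it is a chart onto an
annulus. For a slit, take a small $\iota$-invariant neighborhood $N$.
Then $u$ identifies the corresponding parts of $S^+$ and $S^-$ with two
copies of $N$ cut along the slit, and a boundary point $p$ of the first
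copy is attached to the point $\iota(\tau p)$ of the second. Exactly
one of $\iota$ and $\tau$ changes the bank: $\iota$ for a circular slit
and $\tau$ for a radial one. So the gluing is crosswise, and this part
of $X$ is a Riemann surface on which $u$ is holomorphic.

These structures agree with those on the interiors, where $u$ is a
local holomorphic coordinate. Hence $X$ is a Riemann surface and $\pi$
is meromorphic. Since $\sigma$ is continuous and
$\pi\circ\sigma=\iota\circ\pi$, the map $\sigma$ is antiholomorphic.

1. The two copies are glued along circles, so
$\chi(X)=2\chi(S)=2(2-2h-r-t-c)$.

2. We have $p^+=p^-$ exactly when $p\in\partial S$ and $\tau p=p$. So
$X(\mathbb{R})$ consists of the $r+t$ circles on which $\tau$ is the
identity. Its complement consists of two connected surfaces glued along
the other $c$ circles.

3. We count the poles of $\pi$ with multiplicity. In $S^+$ they are the
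poles of $f$ that were not removed, which contribute $\sum_{j>r}\mu_j$.
In $S^-$ they are all the zeros of $f$, which contribute
$\sum_j\mu_j$.

4. On the boundary of the $j$-th removed disc, $\pi$ is the map
$w\mapsto w^{\mu_j}$. On the circle coming from a circular slit $A$ it
factors through the arc $A$, so it has degree 0.
\end{proof}

\section{Existence of coverings with prescribed topological degree}
\label{section2}

The conditions in the following definition, and the extra condition for
$a=1$ in the theorem, come from counting the real points in a real
fiber. They hold for every covering (see \cite[Section 2]{CH}).

\begin{definition}
A sequence of integers $\delta_1\geq\dots\geq\delta_s\geq0$ is
\emph{admissible in degree $k$} if $k-\sum\delta_i$ is even and
non-negative, and is positive when some $\delta_i$ is zero. For $s=0$
the sum is 0.
\end{definition}

\begin{theorem}[{\cite[Theorem 2]{CH}}]\label{main}
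Suppose that $k\geq3$, that $(g,s,a)$ is admissible and that
$\underline{\delta}=(\delta_1,\dots,\delta_s)$ is admissible in degree
$k$, with $\sum\delta_i\leq k-2$ if $a=1$. Then some real curve of
topological type $(g,s,a)$ carries a covering of $\mathbb{P}^1$ of
degree $k$ and topological degree $\underline{\delta}$.
\end{theorem}

\begin{proof}
Let $\delta_1,\dots,\delta_r$ be the non-zero terms of
$\underline{\delta}$. Put $t=s-r$, $m=(k-\sum\delta_i)/2$ and
\begin{equation}\label{hc}
c=a\,(g+1-s),\qquad h=(g+1-s-c)/2 .
\end{equation}
Since $(g,s,a)$ is admissible, $h$ and $c$ are non-negative integers,
$s+c>0$, and $c>0$ exactly when $a=1$.

Apply Lemma \ref{poles} to the pole orders $\delta_1,\dots,\delta_r,m$,
omitting $m$ if it is zero. This is allowed because their sum is
$k-m\geq k/2>1$. If $m=0$ the hypotheses force $t=c=0$, so the double
with parameters $r,t,c$ is always defined. By Proposition \ref{double}
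the curve has type $(2h+s+c-1,s,a)=(g,s,a)$, and the covering has
degree $\sum\delta_i+2m=k$ and topological degree $\underline{\delta}$.
\end{proof}

\begin{remark}
The hypothesis $k\geq3$ serves only to give $f$ two sheets between
which handles can be attached. For $h=0$ it is not needed.
\end{remark}

\section{Coverings of even degree with prescribed covering number}

In Section \ref{section1} the circular slits can be placed freely, and
the component of $X(\mathbb{R})$ coming from a slit $A$ has image
$f(A)$. This gives control of the following invariant, introduced in
\cite[Section 4]{CH}.

\begin{definition}
The \emph{covering number} of $\pi$ is the least number of components
of $X(\mathbb{R})$ whose images together fill
$\mathbb{P}^1(\mathbb{R})$. It is 0 if
$\pi(X(\mathbb{R}))\neq\mathbb{P}^1(\mathbb{R})$.
\end{definition}

The case $m=2$ of the next theorem is due to Coppens and Huisman.

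\begin{theorem}
Suppose that $(g,s,a)$ is admissible, $1\leq\kappa\leq s$ and $m\geq2$.
Then some real curve of topological type $(g,s,a)$ carries a covering
of degree $2m$ with topological degree $(0,\dots,0)$ and covering
number $\kappa$.
\end{theorem}

\begin{proof}
We use the double with $r=0$, $t=s$, with $h$ and $c$ as in \eqref{hc},
and with pole orders of sum $m$. By Proposition \ref{double} only the
covering number remains to be arranged. Identify the unit circle with
$\mathbb{R}/\mathbb{Z}$ and the circle $|w|=1$ around a pole of order
$\mu$ with $\mathbb{R}/\mu\mathbb{Z}$, so that $f$ is the natural
projection. Put $I_j=[j/\kappa,(j+1)/\kappa]$ for $0\leq j<\kappa$.

If $\kappa$ is even, take two poles, of orders $1$ and $m-1$. Cut along
$I_j$ on the first circle for even $j$ and on the second circle for odd
$j$. If $\kappa$ is odd, take one pole, of order $m$. Cut along
$I_j\subset[0,1]$ for even $j$ and along $1+I_j\subset(1,2)$ for odd
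$j$. In both cases we get $\kappa$ disjoint circular slits whose images
are the $I_j$ modulo $\mathbb{Z}$. In the gaps between them place the
$c$ radial slits, and $s-\kappa$ further circular slits of total length
less than $1/\kappa$.

The images of the first $\kappa$ slits fill $\mathbb{R}/\mathbb{Z}$. If
one of them is left out, the images of all the other circular slits
have total length less than 1. Hence the covering number is $\kappa$.
\end{proof}

\end{document}
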